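\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} #2\par\smallskip\noindent{\bf Proof of Claim #1.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Consecutive even and odd cycle lengths in 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Liu and Ma proved that minimum degree $k+1$ forces $k$ cycles of consecutive even lengths in a bipartite graph, and $\lfloor k/2\rfloor$ such cycles in an arbitrary graph. We remove the loss of a factor two for all sufficiently large $k$, under the hypotheses of Dirac's theorem on long cycles. Let $G$ be a 2-connected graph with minimum degree at least $k+1$ and at least $2k+2$ vertices. We prove that $G$ has $k$ cycles of consecutive even lengths and, unless it is bipartite, $k$ cycles of consecutive odd lengths. Both numbers are optimal.

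For large $k$, this confirms Verstra\"ete's conjecture that an $n$-vertex graph without $k$ cycles of consecutive even lengths has at most $(2k+1)(n-1)/2$ edges, as well as a conjecture of Faudree, Gould, Jacobson and Magnant. It also halves the known minimum degree bound for cycles of all lengths modulo a large even integer in 2-connected non-bipartite graphs.
\end{abstract}

\section{Introduction}
\noindent
By a theorem of Dirac \cite{Dir52}, a 2-connected graph with minimum degree $\delta$ and at least $2\delta$ vertices has a cycle of length at least $2\delta$. One expects such a graph to have many other cycle lengths. Faudree, Gould, Jacobson and Magnant \cite{FGJM} conjectured that it has $\delta-1$ different even cycle lengths, and $\delta-1$ different odd ones if it is not bipartite. They verified this for $\delta=3$.

A more demanding problem is to find lengths that form an arithmetic progression. After work of Bondy and Vince \cite{BV}, Verstra\"ete \cite{V00} and Fan \cite{Fan}, among others, the bipartite case was settled by Liu and Ma \cite{LM}. In their terminology, a family of paths or cycles satisfies the {\em length condition} if its lengths are at least two and form an arithmetic progression with difference two.

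\begin{theorem}[Liu and Ma \cite{LM}]\label{thm:LM}
In a 2-connected bipartite graph, any two vertices $x,y$ are joined by $k$ paths with the length condition, provided that all other vertices have degree at least $k+1$.
\end{theorem}

Thus a bipartite graph with minimum degree $k+1$ has $k$ cycles of consecutive even lengths. By passing to a maximum cut, Liu and Ma found $\lfloor k/2\rfloor$ consecutive even lengths in every graph of this minimum degree, and $\lfloor k/2\rfloor$ consecutive odd lengths in the 2-connected non-bipartite case. Lin, Wang and Zhou \cite{LWZ} raised the last number to $\lceil k/2\rceil$.

Gao, Huo, Liu and Ma \cite{GHLM} extended Theorem \ref{thm:LM} to all graphs, at the price of allowing the common difference to be one or two. Their results were refined by Chiba, Ota and Yamashita \cite{COY}, by Bai, Grzesik, Li and Prorok \cite{BGLP}, and by Luo, Ma and Zhao \cite{LMZ}. When the difference is one, these theorems still give only $k/2+O(1)$ lengths of each parity.

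\subsection{Paths and cycles of consecutive lengths}
\noindent
Our main result recovers the full bipartite bound, for both parities. In all theorems of this section, $k_0$ is an absolute constant, which we do not compute.

\begin{theorem}\label{thm:main}
Let $k\ge k_0$, and let $G$ be a 2-connected graph with minimum degree at least $k+1$ and at least $2k+2$ vertices. Then $G$ contains $k$ cycles of consecutive even lengths. If $G$ is not bipartite, then it also contains $k$ cycles of consecutive odd lengths.
\end{theorem}

\noindent
In particular, the conjecture of \cite{FGJM} holds for large $\delta$, and the lengths can be taken consecutive. The theorem is tight for every order. Indeed, for $m\ge k+1$, adding an edge to $K_{k+1,m}$ inside the class of size $k+1$ gives a graph whose cycle lengths are exactly $3,4,\dots,2k+2$. The graph $K_{2k+1}$ shows that the bound on the order is needed, and graphs whose blocks are copies of $K_{k+2}$ show that 2-connectivity is needed.

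For paths, we can replace bipartiteness by higher connectivity.

\begin{theorem}\label{thm:paths}
Let $k\ge k_0$, and let $G$ be a 4-connected graph with minimum degree at least $k+1$ and at least $3k$ vertices. Then any two vertices of $G$ are joined by $k$ paths with the length condition.
\end{theorem}

\noindent Here too $K_{k+1,m}$ shows that the number $k$ is optimal.

\subsection{Cycle lengths modulo $k$}
\noindent
Let $k$ be even. Confirming two conjectures of Thomassen in this case, Liu and Ma \cite{LM} showed that minimum degree $k+1$ forces cycles of all even lengths modulo $k$, and of all lengths modulo $k$ in a 2-connected non-bipartite graph. For 2-connected graphs on at least $k+2$ vertices, Bai, Grzesik, Li and Prorok \cite{BGLP} lowered these two bounds to $k-1$ and $k$, respectively. We determine the exact threshold for large $k$.

\begin{theorem}\label{thm:mod}
Let $k\ge 2k_0$ be even, and let $G$ be a 2-connected graph with minimum degree at least $k/2+1$ and at least $k+2$ vertices. Then the cycle lengths of $G$ cover all even residues modulo $k$. They cover all residues if $G$ is not bipartite.
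\end{theorem}

\noindent
Minimum degree $k/2$ is not enough: $K_{k/2,m}$ has no cycle of length $2$ modulo $k$, even after an edge is added inside the class of size $k/2$.

\subsection{Cycles of consecutive lengths and the number of edges}
\noindent
Verstra\"ete \cite{V16} showed that $3kn$ edges force $k$ cycles of consecutive even lengths in an $n$-vertex graph, and conjectured that the next statement holds for every $k$. Gao, Li, Ma and Xie \cite{GLMX} proved the case $k=2$. Recently Lin \cite{Lin} proved it for $n\le 4k+1$, and showed that $2k(n-k-\frac12)$ edges suffice whenever $n\ge 2k+2$.

\begin{theorem}\label{thm:edges}
Let $k\ge k_0$. An $n$-vertex graph without $k$ cycles of consecutive even lengths has at most $(2k+1)(n-1)/2$ edges. For $n\ge2$, equality holds exactly when the graph is connected and all its blocks are copies of $K_{2k+1}$.
\end{theorem}

\noindent
Consequently, for large even $k$, an $n$-vertex graph with no cycle of length $2$ modulo $k$ has at most $(k+1)(n-1)/2$ edges, as conjectured in \cite{GLMX,BGLP}.

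\subsection{Notation and organization}
\noindent
Graphs are finite and simple. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$. For a vertex set $X$, $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Disjoint means vertex-disjoint. A {\em linear forest} is a union of disjoint paths.

The {\em span} of a finite progression is its largest term minus its smallest. If two progressions, each with at least two terms, have differences in $\{1,2\}$, then their sumset is a progression with the smaller of the two differences, and the spans add.

Throughout, $d$ is an integer that is sufficiently large in terms of all constants declared fixed, and the $O$-notation may depend on these constants. In the end we take $d=k+1$.

The proof looks for a bipartite subgraph in which any two vertices are joined by $d-1$ paths with the length condition. Section \ref{sec:bip} builds such subgraphs, mainly from Theorem \ref{thm:LM}, and Section \ref{sec:dense} finds them in dense graphs. In Section \ref{sec:gen} we show that a graph with no such subgraph contains small dense pieces, and prove Theorem \ref{thm:paths}. Section \ref{sec:cyc} proves the other theorems, and Section \ref{sec:rem} lists open problems.

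Adjusting lengths inside dense pieces is an established strategy; see Gould, Haxell and Scott \cite{GHS}. The closest relative of our argument is the stability proof of Milojevi\'c, Montgomery, Pokrovskiy and Sudakov \cite{MMPS} for the harmonic sum of cycle lengths, which also reduces to almost complete bipartite graphs.

\section{Consecutive paths in bipartite subgraphs}\label{sec:bip}
\noindent
A bipartite graph with at least two vertices is {\em $t$-flexible} if any two of its vertices are joined by at least $t$ paths with the length condition.

\begin{lemma}\label{lem:use}
Let $t\ge1$ be an integer and let $G$ be a 2-connected graph with a $t$-flexible subgraph $R$. Then any two vertices of $G$ are joined by $t$ paths with the length condition, and $G$ has $t$ cycles of consecutive even lengths. If $G$ is not bipartite, it also has $t$ cycles of consecutive odd lengths.
\end{lemma}

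\begin{proof}
For the paths, join the two vertices to $R$ by two disjoint paths. For the even cycles, use an edge of $R$ and the $t$ paths between its ends.

For the odd cycles, it suffices to find a path $P$ with distinct ends in $R$ and no inner vertex in $R$ such that $R\cup P$ is not bipartite. Let $C$ be an odd cycle. If $C$ has at least two vertices in $R$, they cut $C$ into paths, and one of these will do. Otherwise, join $C$ to $R$ by two disjoint paths, one of them being the common vertex if there is one. The two arcs of $C$ between these paths have different parities, so one of them yields $P$.
\end{proof}

Let $H$ be a graph and $X\subseteq V(H)$. The pair $(H,X)$ is {\em $\gamma$-robust} if $|H|\le d/\gamma$, $|X|\ge\gamma d+1$, and $X-W$ lies in one component of $H-W$ whenever $|W|<\gamma d$. By Menger's theorem, such a pair has the following property.
\begin{equation}\label{eq:short}
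\parbox{0.85\textwidth}{If $|W|\le\gamma d/2$, then any two vertices of $X-W$ are joined in $H-W$ by a path with at most $2/\gamma^2+2$ vertices.}
\end{equation}
A graph $H$ is {\em $\gamma$-robust} if $(H,V(H))$ is; in that case $\delta(H)\ge\gamma d$. A {\em $\gamma$-hub} is a $\gamma$-robust bipartite graph. We omit $\gamma$ when it is some fixed constant.

Three facts will be used repeatedly. A robust graph stays robust when $O(1)$ vertices are deleted. By \eqref{eq:short}, any $O(1)$ disjoint pairs of its vertices can be joined by disjoint paths of length $O(1)$. By Theorem \ref{thm:LM}, a hub $Q$ with $O(1)$ vertices deleted is $(\delta(Q)-O(1))$-flexible.

\begin{lemma}\label{lem:clean}
Suppose that a graph contains $O(1)$ disjoint paths and $O(1)$ disjoint robust subgraphs. Then, within their union, the paths can be replaced by disjoint paths with the same ends that have only $O(1)$ vertices in each of the subgraphs.
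\end{lemma}

\begin{proof}
Treat the subgraphs $Q$ one at a time. For each path meeting $Q$, replace its segment from the first to the last vertex in $Q$ by a path of length $O(1)$ in $Q$, choosing these paths to be disjoint. This step adds no vertex outside $Q$.
\end{proof}

A {\em link} between two members of a family of disjoint hubs is a path from one to the other with no inner vertex in any of the hubs. Fix a proper coloring of each hub by $0$ and $1$. The {\em type} of a link is its length plus the colors of its ends, modulo two.

\begin{lemma}\label{lem:hubs}
Let $Q_0,\dots,Q_r$ be disjoint hubs, where $r=O(1)$. Suppose that each $Q_i$ with $i\ge1$ has three links of equal type to $Q_0$, and that all $3r$ links are disjoint. Then the union $R$ of the hubs and links is $(\sum_i\delta(Q_i)-O(1))$-flexible.
\end{lemma}

\begin{proof}
The condition on types makes $R$ bipartite. For $i\ge 1$, let $R_i$ be the union of $Q_i$ and its three links. Given distinct $x,y\in V(R)$, we first find an $x$--$y$ path that contains an edge of every hub.

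If $R_i$ contains exactly one of $x,y$, say $x$, then go from $x$ to $Q_i$, along the link containing $x$ if there is one. Cross $Q_i$ to a link not containing $x$, and follow it to $Q_0$.

Suppose that $R_i$ contains both. If $x,y\in V(Q_i)$, choose two links with ends $a\notin\{x,y\}$ and $b\ne x$ in $Q_i$. Join $x$ to $a$ and $y$ to $b$ disjointly in $Q_i$, and follow these links to $Q_0$. Otherwise we may assume that $y$ lies on a link, outside $Q_i$, and that $x$ is not on the part of this link from $y$ to $Q_0$. Send $y$ to $Q_0$ along that part, and route $x$ as before, leaving $Q_i$ by a link that contains neither $x$ nor $y$.

If $R_i$ contains neither vertex, take two of its links and join them through $Q_i$. The paths chosen so far are disjoint and have $O(1)$ vertices in $Q_0$. Joining them up in $Q_0$ gives the desired $x$--$y$ path.

Delete from this path one edge $a_ib_i$ of each $Q_i$, and apply Lemma \ref{lem:clean} to the remaining paths. Then $Q_i$ has $\delta(Q_i)-O(1)$ paths from $a_i$ to $b_i$ with the length condition that avoid all other used vertices. Inserting them proves the lemma.
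\end{proof}

An {\em ear} of a hub $Q$ is a path of length at least two that meets $Q$ exactly in its two ends.

\begin{lemma}\label{lem:ears}
Fix $\gamma>0$. Suppose that a $\gamma$-hub $Q$ has $O(1)$ disjoint ears of total length $m$, each of length at most $\ell\le\gamma d/2$. Then the union of $Q$ and the ears has a $(\delta(Q)+m/2-3\ell-O(1))$-flexible subgraph.
\end{lemma}

\begin{proof}
Call an ear odd if its union with $Q$ is not bipartite. Pair up the odd ears, discarding one if necessary. Merge each pair into a single path by a path of length $O(1)$ in $Q$, keeping everything disjoint, and delete these connecting paths from $Q$. We obtain a hub $Q'$ with ears of length at most $2\ell+O(1)$, none of them odd. Their union $R$ with $Q'$ is bipartite.

Let $x,y$ be distinct vertices of $R$. Join them along the ears containing them, if any, to distinct vertices $x',y'$ of $Q'$ by disjoint paths. Let $E_1,\dots,E_q$ be the ears containing neither $x$ nor $y$, where $E_i$ has ends $a_i,b_i$. Their total length is at least $m-5\ell-O(1)$.

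Pick a new vertex $b_0$ of $Q'$. In $Q'-x'$ choose paths of length $O(1)$ from $b_{i-1}$ to $a_i$ for $1\le i\le q$, and from $b_i$ to $y'$ for $0\le i\le q$, all with new and distinct inner vertices. For $0\le i\le q$, these give a $b_0$--$y'$ path $S_i$ through $E_1,\dots,E_i$, of length $\sum_{j\le i}e(E_j)+O(1)$.

There are $t=\delta(Q)-O(1)$ paths in $Q'$ from $x'$ to $b_0$ with the length condition that meet each $S_i$ only in $b_0$. The lengths of the $S_i$ have the same parity, and successive ones differ by at most $2\ell+O(1)\le 2t$. So the concatenations give at least $t+(e(S_q)-e(S_0))/2$ paths with the length condition.
\end{proof}

The next lemma supplies hubs. It combines Mader's contraction argument \cite{M67}, the breadth-first layers of \cite{BS,V00}, and a depth-first search as in \cite{BKS}. We quote two results. A graph of average degree at least $4s$ has an $s$-connected subgraph (Mader \cite{M72}). The vertices of a graph of minimum degree at least $s+t+1$ can be split into two sets inducing minimum degrees at least $s$ and $t$ (Stiebitz \cite{St}).

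\begin{lemma}\label{lem:sparse}
For every fixed $\eta\in(0,1]$ there is $\gamma(\eta)>0$ such that every graph of average degree at least $\eta d$ contains a $d$-flexible subgraph or a $\gamma(\eta)$-hub.
\end{lemma}

\begin{proof}
Let $F$ be a connected graph with $e(F)\ge t|F|$, where $t\geq1$. Choose a maximal connected vertex set $T$ such that the simple graph $F/T$, obtained by contracting $T$, has at least $t|F/T|$ edges. Then $N(T)\ne\emptyset$. Adding any vertex of $N(T)$ to $T$ loses more than $t$ edges, so $\delta(F[N(T)])>t-1$.

Our graph has a bipartite subgraph $F_0$ with $e(F_0)\ge\eta d|F_0|/4$. Apply the above three times, each time in a suitable component of the graph last obtained. This gives disjoint connected sets $T_1,T_2,T_3$ in $F_0$ and a subgraph $F_3$ disjoint from them, such that $\delta(F_3)\ge \eta d/16-2$ and each vertex of $F_3$ has a neighbor in each $T_i$. By Stiebitz's theorem, $F_3$ has three disjoint connected subgraphs $J_1,J_2,J_3$ of minimum degree at least $\eta d/50$.

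Fix $i$ and a vertex $a_i$ of $J_i$. Let $L_h$ be the set of vertices at distance $h$ from $a_i$ in $J_i$. By averaging, some $L_h\cup L_{h+1}$ induces average degree at least $\eta d/100$, and so contains a subgraph $J$ with $\delta(J)\ge\eta d/200$.

Suppose that $J$ has no path with $2d+2$ vertices. We claim that it has a subgraph of order at most $4d$ and average degree at least $\eta d/800$. This is clear if $|J|\le d$. Otherwise, run a depth-first search until exactly $d$ vertices are finished. Each of their neighbors is finished or on the stack, and the stack is a path. So the finished vertices and the stack induce the claimed subgraph. By Mader's theorem it contains an $(\eta/4000)$-hub.

Hence we may assume that $J$ has a path $v_0v_1\dots v_{2d}$ with $v_0\in L_h$. Put $b_i=v_0$. For $1\le j\le d$, follow a shortest path in $J_i$ from $a_i$ to $v_{2j}$, and then $v_{2j}v_{2j-1}\dots v_0$. These are $d$ paths from $a_i$ to $b_i$, of lengths $h+2j$. Let $R_i$ be their union, and note that $R_i+a_ib_i$ is 2-connected.

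Form $R\subseteq F_0$ from $R_1\cup R_2\cup R_3$ by joining $b_i$ to $a_{i+1}$ through $T_i$, with indices modulo three. Any two vertices $x,y$ of $R$ avoid some $R_i$. Replacing this $R_i$ by the edge $a_ib_i$ leaves a 2-connected graph, which has an $x$--$y$ path through $a_ib_i$. Substituting the $d$ paths for that edge shows that $R$ is $d$-flexible.
\end{proof}

The last lemma of this section treats graphs close to $K_{d,m}$, where the count must be exact.

\begin{lemma}\label{lem:exact}
Let $H$ be a bipartite graph with classes $A,B$, where $|A|\le1.0001d$ and $|B|\ge1.1d$. If every vertex of $B$ has degree at least $d$, then $H$ has a $(d-1)$-flexible subgraph.
\end{lemma}

\begin{proof}
Let $A_1$ be the set of vertices of $A$ with degree at least $0.99|B|$, and let $A_2=A-A_1$. Counting non-edges gives $|A_2|\le0.01d$. Any two vertices of $B$ have at least $0.98d$ common neighbors in $A_1$, and any two vertices of $A_1$ have at least $1.07d$ common neighbors.

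Take a maximal family of disjoint paths of length two with centers in $A_2$. Call them {\em cherries}, and call their ends {\em leaves}. Let $A^*$ consist of $A_1$ and the centers. A vertex of $A-A^*$ has at most one neighbor that is not a leaf, so all but at most $0.02d$ vertices of $B$ have all their neighbors in $A^*$. If $|A^*|\le d$, then $H$ contains $K_{d,d}$, which is $(d-1)$-flexible. So assume that $|A^*|\ge d+1$. We show that $H[A^*\cup B]$ is $(d-1)$-flexible.

Given distinct vertices $x,y$, choose distinct $b_x,b_y\in B$ as follows. For $z\in\{x,y\}$, let $b_z=z$ if $z\in B$, let $b_z$ be a leaf of the cherry of $z$ if $z$ is a center, and let $b_z$ be a neighbor of $z$ that is not a leaf if $z\in A_1$. Obtain $A'$ from $A^*$ by removing $x$, $y$ and the centers of the cherries containing $b_x$ or $b_y$. At most two vertices are removed, so $|A'|\ge d-1$. It suffices to find a $b_x$--$b_y$ path of length $2j$ in $H[A'\cup B]$ for each $1\le j\le d-1$.

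Put $A_1'=A_1\cap A'$. For $j=1$, use a common neighbor in $A_1'$. For $j\ge2$, take $c=\max\{0,j-|A_1'|\}$ cherries with centers in $A'$. Extend each of them at both ends into $A_1'$, and extend each of $b_x,b_y$ by one edge into $A_1'$, keeping these paths disjoint. Since $c\le0.01d$, this is possible, and we can add single vertices of $A_1'$ until exactly $j$ vertices of $A'$ are used. Now string all these paths and vertices together, from $b_x$ to $b_y$, through distinct unused common neighbors of their ends in $A_1'$.
\end{proof}

\section{Consecutive paths in dense graphs}\label{sec:dense}
\noindent
To apply Lemma \ref{lem:ears} we need ears of large total length. We obtain them from a large linear forest, found by the usual exchange arguments for longest cycles.

\begin{lemma}\label{lem:forest}
Every graph $Y$ with $\delta(Y)\ge0.99d$ contains a linear forest $F$ with at most $26$ components such that $|F|\ge2.5d$, or $F$ is spanning, or $Y$ has a vertex cover of size at most $2|F|-3\delta(Y)$. In the last case $|F|\ge2\delta(Y)$.
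\end{lemma}

\begin{proof}
The last sentence holds because a vertex cover has at least $\delta(Y)$ vertices. Let $f(t)$ be the largest order of a linear forest in $Y$ with at most $t$ components. We may assume that $f(26)<2.5d$. Then $f(t+1)-f(t)\le0.1d$ for some $1\le t\le25$. Let $F$ be any forest attaining $f(t)$, and assume that it is not spanning. Orient its paths, and write $w^-,w^+$ for the predecessor and successor of $w$. No vertex outside $F$ is adjacent to an end of a path of $F$, or to two consecutive vertices of $F$.

We claim that $Y-V(F)$ has no edge. Otherwise let $u\ne v$ be the ends of a longest path $P$ in it. As $|P|\le0.1d$, the sets $N_u,N_v$ of neighbors of $u,v$ in $F$ have size at least $0.89d$. The sets $N_u^-$, $N_u$ and $N_v^+$ are pairwise disjoint. Indeed, otherwise we could insert $u$ or $P$ between consecutive vertices of $F$, or replace one vertex of $F$ by $P$. Thus $|F|>2.5d$, a contradiction.

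Fix $u\notin V(F)$, and let $N=N_Y(u)$ and $I=N^-\cap N^+$. Since $N$ is disjoint from $N^-\cup N^+$, we have $|I|\ge3\delta(Y)-|F|$. Replacing any $w\in I$ by $u$ gives another forest attaining $f(t)$. By the claim for that forest, and as $w\notin N$, the vertex $w$ has no neighbor outside $F$. If $w,z\in I$ were adjacent, then replacing the edges $w^-w,z^-z$ by $w^-u,uz^-,wz$ would enlarge $F$ without adding a component. Hence $V(F)-I$ is a vertex cover of the required size.
\end{proof}

\begin{lemma}\label{lem:dense}
Fix $\gamma>0$ and $0<\alpha\le0.002$. Let $(H,X)$ be a $\gamma$-robust pair with $\delta(H[X])\ge(1-\alpha)d$.
\begin{enumerate}
\item[(1)] $H$ has a $(\min\{|X|/2,d\}-3\alpha d)$-flexible subgraph.
\item[(2)] If $|X|\ge2.1d$ and $H$ has no $d$-flexible subgraph, then $H[X]$ has a vertex cover of size at most $(1+11\alpha)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H$ has no $d$-flexible subgraph. By averaging, some $\lfloor\alpha d\rfloor$ vertices of $X$ induce average degree at least $\alpha\gamma d/2$. By Lemma \ref{lem:sparse} they contain a $\gamma'$-hub $Q$, for a constant $\gamma'$. Apply Lemma \ref{lem:forest} to $Y=H[X]-V(Q)$, which has $\delta(Y)\ge(1-2\alpha)d$. Shortening the resulting forest $F$ if necessary, assume that $|F|\le3d$.

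It suffices to show that
\begin{equation}\label{eq:F}
H\text{ has an }(|F|/2-\alpha d)\text{-flexible subgraph.}
\end{equation}
Indeed, (1) follows because $|F|\ge\min\{|X|-\alpha d,(2-4\alpha)d\}$. Moreover, \eqref{eq:F} gives $|F|<(2+2\alpha)d$. So in (2) the last case of Lemma \ref{lem:forest} holds, and adding $V(Q)$ to the cover gives a cover of $H[X]$ of size at most $2(2+2\alpha)d-3(1-2\alpha)d+\alpha d=(1+11\alpha)d$.

Put $L=\lceil2/\gamma^2\rceil+2$ and $p=\alpha/10$. Fix an integer $t$ with $(1-p^L)^t\le p$, and let
\[
\ell=\Big\lfloor d\cdot\min\Big\{\frac{\alpha}{300},\frac{\gamma'}4,\frac{\gamma}{4(tL+1)}\Big\}\Big\rfloor .
\]
Cut $F$ into $O(1)$ disjoint paths with $\ell$ vertices each, called {\em segments}, leaving at most $26\ell\le0.1\alpha d$ vertices unused. For every end $v$ of every segment, choose $t$ paths in $H$ from $v$ to $Q$, each with at most $L$ vertices and with only its last vertex in $Q$. We require the following.
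\begin{itemize}
\item Apart from their first vertices, all chosen paths are disjoint and avoid all ends of segments.
\item Apart from $v$, the paths starting at $v$ avoid the segment of $v$, and no two of them meet the same segment.
\end{itemize}
This can be done greedily by \eqref{eq:short}, since at most $(tL+1)\ell+O(1)\le\gamma d/2$ vertices are forbidden at each step, and only $O(1)$ of them lie in $Q$.

Now discard each segment independently with probability $p$. A chosen path is {\em free} if all segments that it meets after its first vertex are discarded. A segment is {\em good} if it is not discarded and a free path starts at each of its ends. The $t$ paths at a given end are free independently, each with probability at least $p^L$. So a segment is good with probability at least $1-3p$. Hence for some outcome the good segments contain at least $|F|-\alpha d$ vertices.

Adding a free path at both ends of each good segment gives disjoint ears of $Q$, each of length at most $\ell+2L$. Lemma \ref{lem:ears} now yields \eqref{eq:F}.
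\end{proof}

\section{Consecutive paths in general graphs}\label{sec:gen}
\noindent
We locate a well-connected part of a graph by a standard minimal-set argument in the style of Mader.

\begin{lemma}\label{lem:min}
Let $D$ be an inclusion-minimal non-empty vertex set of a graph $G$ with $|N(D)|\le2\kappa$. If $|W|\le\kappa$, then $D-W$ lies in one component of $G[N[D]]-W$.
\end{lemma}

\begin{proof}
If two components meet $D$, then one of them, say $C$, has at most $\kappa$ vertices in $N(D)$. The neighborhood of $D\cap V(C)$ lies in $W\cup(N(D)\cap V(C))$. This contradicts the minimality of $D$.
\end{proof}

The following theorem is the main step of the paper.

\begin{theorem}\label{thm:structure}
There is $\varepsilon_0\in(0,10^{-9}]$ such that the following holds for every fixed $\varepsilon\in(0,\varepsilon_0]$. Let $G$ be a graph with $\delta(G)\ge d$ and no $(d-1)$-flexible subgraph. Then every inclusion-minimal non-empty set $D$ with $|N(D)|\le2\varepsilon d$ has at most $2.2d$ vertices.
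\end{theorem}

\begin{proof}
Let $\gamma_0=\gamma(1/4)$ be given by Lemma \ref{lem:sparse}, and put
\[
\alpha=\min\{10^{-8},\gamma_0/200\},\qquad \varepsilon_0=\eta=\alpha/10,\qquad\kappa=\varepsilon d.
\]
Suppose that $|D|>2.2d$. Note that $\delta(G[D])\ge d-2\kappa$.

\claim{1}{Any $O(1)$ disjoint hubs $Q_0,\dots,Q_r$ in $G[D]$ satisfy $\sum_i\delta(Q_i)<(1+\alpha)d$.}
Choose five vertices in each $Q_i$ with $i\ge1$. By Lemma \ref{lem:min} and Menger's theorem, there are $5r$ disjoint paths from these vertices to $Q_0$, each meeting $Q_0$ only at its end. Apply Lemma \ref{lem:clean} to these paths and $Q_1,\dots,Q_r$. Then delete from each $Q_i$ with $i\ge1$ the $O(1)$ vertices of the paths other than the five chosen ones. Each of the resulting hubs has five links to $Q_0$, and three of them have equal type. So the claim follows from Lemma \ref{lem:hubs}.
\done

\claim{2}{There is a robust pair $(H,X)$ with $H\subseteq G$, $X\subseteq D$, $|X|\ge2.2d$ and $\delta(H[X])\ge(1-\alpha)d$.}
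Take a maximal family of disjoint $\gamma(\eta)$-hubs in $G[D]$, and let $U$ be the union of their vertex sets. By Claim 1 the family has fewer than $\lceil2/\gamma(\eta)\rceil$ members, so $|U|=O(d)$. Put $b=\lfloor3|U|/\eta\rfloor+1$. If $|D-U|<2b$, then $|N[D]|=O(d)$, and $(G[N[D]],D)$ is as required by Lemma \ref{lem:min}.

So let $|D-U|\ge2b$. By Lemma \ref{lem:sparse}, $G[D-U]$ has average degree less than $\eta d$. Hence there is a set $B_0\subseteq D-U$ of $b$ vertices, each with at least $d-2\kappa-2\eta d$ neighbors in $U$. In the bipartite graph between $U$ and $B_0$, repeatedly delete a vertex of $U$ whose current degree is less than $3d$, or a vertex of $B_0$ that has lost more than $\eta d$ neighbors. Deletions of the first kind remove at most $3d|U|$ edges, so there are at most $3|U|/\eta<b$ deletions of the second kind. Thus a non-empty graph $G'$ of order $O(d)$ remains.

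Let $X$ be a minimal non-empty vertex set of $G'$ with $|N_{G'}(X)|\le2\kappa$, and let $H=G'[N_{G'}[X]]$. Then $\delta(H[X])\ge d-4\kappa-3\eta d\ge(1-\alpha)d$. In particular $X$ meets $U$, so $|X|\ge3d-2\kappa$. The pair $(H,X)$ is robust by Lemma \ref{lem:min}.
\done

By Claim 2 and Lemma \ref{lem:dense}(2), there are disjoint sets $A,B\subseteq D$ with $|A|\le(1+11\alpha)d$ and $|B|=\lceil1.15d\rceil$ such that each vertex of $B$ has at least $(1-\alpha)d$ neighbors in $A$. Let $A'$ be the set of vertices of $A$ with at least $0.9|B|$ neighbors in $B$. Counting non-edges gives $|A-A'|\le120\alpha d$.

Let $Q$ be the bipartite graph between $A'$ and $B$. Then $\delta(Q)\ge(1-121\alpha)d$, and any two vertices in the same class of $Q$ have at least $0.9d$ common neighbors. So $Q$ is a $\frac14$-hub, and remains one after any $0.1d$ vertices are deleted.

Let $B^*\supseteq B$ be the set of vertices of $D-A$ with at least $0.6d$ neighbors in $A'$. A {\em detour} is a path of length one or two in $G-A$ with both ends in $B^*$. Put $q=\lceil50\alpha d\rceil$.

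\claim{3}{There do not exist $30q$ disjoint detours.}
Suppose otherwise, and split them into $30$ groups of size $q$. Any two vertices of $B^*$ have at least $0.19d$ common neighbors in $A'$. So each group $P_1,\dots,P_q$ can be strung into a path $a_0P_1a_1P_2\dots P_qa_q$ with all $a_j\in A'$, in such a way that the $30$ paths are disjoint. Each has length between $3q$ and $4q$. Deleting their inner vertices from $Q$ makes them ears of a $\frac14$-hub with minimum degree at least $(1-121\alpha)d-30q$. Since
\[
(1-121\alpha)d-30q+45q-12q-O(1)\ge d,
\]
Lemma \ref{lem:ears} gives a $d$-flexible subgraph, a contradiction.
\done

By Claim 3, some set $Z$ of at most $90q$ vertices meets all detours. Thus $B^*-Z$ is independent, and each vertex outside $A\cup Z$ has at most one neighbor in $B^*-Z$. Let $Y=D-(A\cup B^*\cup Z)$. If $Y\ne\emptyset$, then
\[
\delta(G[Y])\ge d-2\kappa-0.6d-120\alpha d-90q-1\ge d/4.
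\]
By Lemma \ref{lem:sparse}, $G[Y]$ contains a $\gamma_0$-hub. This hub and $Q$ contradict Claim 1, as $\gamma_0\ge200\alpha$.

Therefore $Y=\emptyset$, and all neighbors of the vertices of $B-Z$ lie in $A\cup Z\cup N(D)$. This set is disjoint from $B-Z$ and has at most $1.0001d$ vertices, while $|B-Z|\ge1.1d$. Lemma \ref{lem:exact} gives a $(d-1)$-flexible subgraph, the final contradiction.
\end{proof}

A {\em cluster} is an $\varepsilon_0$-robust graph with at most $2.2d$ vertices and minimum degree at least $0.999d$.

\begin{lemma}\label{lem:clusters}
Let $d'$ be an integer with $d-10\le d'\le d$, and let $Y$ be a non-empty graph with $\delta(Y)\ge d'$ and no $(d'-1)$-flexible subgraph. Then $Y$ contains disjoint clusters $X_1,\dots,X_r$ such that either $r=3$, or $r\in\{1,2\}$ and they cover all but at most $0.01d$ vertices of $Y$. In particular, if $|Y|\ge2.5d$, then $r\ge2$ and $\sum_i\min\{|X_i|,2d\}\ge2.49d$.
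\end{lemma}

\begin{proof}
Let $V_1=V(Y)$ and $\varepsilon_i=2^{i-3}\varepsilon_0$ for $i=1,2,3$. As long as $V_i\ne\emptyset$, choose a minimal non-empty $D_i\subseteq V_i$ with $|N_Y(D_i)|\le2\varepsilon_id'$, and put $V_{i+1}=V_i-N_Y[D_i]$. Such a set exists because $N_Y(V_i)\subseteq\bigcup_{j<i}N_Y(D_j)$. Theorem \ref{thm:structure}, with $d'$ in place of $d$, gives $|D_i|\le2.2d$.

If $Y[D_i]$ is not a cluster, then deleting fewer than $\varepsilon_0d$ vertices disconnects it. The components have minimum degree at least $0.999d$, so there are exactly two, each of order at most $1.21d$. In each of them any two vertices have at least $0.7d$ common neighbors, so both are clusters.

If we obtain fewer than three clusters in total, then the sets $N_Y[D_i]$ cover $Y$, and at most $6\varepsilon_0d$ vertices lie outside the clusters.
\end{proof}

Dirac \cite{Dir60} proved that any two edges and $s-2$ vertices of an $s$-connected graph lie on a common cycle. Hence so do any $j\le2$ edges and $s-j$ vertices.

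\begin{lemma}\label{lem:through}
Let $\Gamma$ be an $s$-connected graph, where $s\in\{3,4\}$. Let $M$ be a set of at most two edges, and let $X_1,\dots,X_r$ be disjoint clusters in $\Gamma$, where $1\le r\le s-|M|$. Then $\Gamma$ has cycles, all containing $M$, whose lengths form a progression with difference two and span at least $\sum_i\min\{|X_i|,2d\}-0.1d$.

If some $X_i$ cannot be made triangle-free by deleting at most $0.001d$ vertices, then the same holds with difference one.
\end{lemma}

\begin{proof}
For each $i$, add a new vertex $z_i$ adjacent to all of $X_i$. The graph stays $s$-connected, so it has a cycle through $M$ and all the $z_i$. Let $a_i,b_i$ be the neighbors of $z_i$ on this cycle. Delete the $z_i$ and the edges of $M$ from the cycle, and apply Lemma \ref{lem:clean} to the remaining paths.

Obtain $X_i'$ from $X_i$ by deleting the $O(1)$ vertices of these paths other than $a_i,b_i$. It is robust and has minimum degree at least $0.998d$. By Lemmas \ref{lem:dense}(1) and \ref{lem:use}, it has $a_i$--$b_i$ paths with the length condition and span at least $\min\{|X_i|,2d\}-0.02d$. Using these paths in place of the $z_i$ proves the first statement.

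For the second, take a triangle $uvw$ in $X_i'-\{a_i,b_i\}$ and a path of length $O(1)$ from $a_i$ to $u$ in $X_i'-\{v,w,b_i\}$. Continuing it by $uv$ or by $uwv$ gives two $a_i$--$v$ paths whose lengths differ by one. Delete their vertices other than $v$ from $X_i'$, and argue as before with $v$ in place of $a_i$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:paths}]
Let $d=k+1$, and let $x,y$ be distinct vertices. By Lemma \ref{lem:use} we may assume that $G$ has no $(d-1)$-flexible subgraph. Apply Lemma \ref{lem:through} to $G+xy$, with $M=\{xy\}$ and the clusters of $G$ given by Lemma \ref{lem:clusters}. Removing $xy$ from the cycles leaves $x$--$y$ paths with the length condition and span at least $2.39d$.
\end{proof}

\section{Cycles with the length condition}\label{sec:cyc}
\noindent
We need the following known results. Paths or cycles are {\em admissible} if their lengths are at least two and form a progression with difference one or two.
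\begin{enumerate}
\item[(K1)] If $G+xy$ is 2-connected and all vertices other than $x,y$ have degree at least $d$, then $G$ has $d-1$ admissible $x$--$y$ paths \cite{GHLM}.
\item[(K2)] A graph on at least three vertices, at most two of which have degree less than $d$, has $d-1$ admissible cycles \cite{COY}.
\item[(K3)] A triangle-free graph $G$ with $\delta(G)>2|G|/5$ is bipartite \cite{AES}.
\item[(K4)] A non-bipartite graph $G$ with $\delta(G)\ge(|G|+2)/3$ has cycles of all lengths between its girth and its circumference \cite{BFG}.
\item[(K5)] Three independent edges of a 3-connected graph lie on a common cycle, unless their removal disconnects the graph \cite[Problem 6.67]{Lov}.
\item[(K6)] A 2-connected graph $G$ has a tree-decomposition $(T,(V_t))$ in which adjacent bags share exactly two vertices and every torso is 3-connected or a cycle \cite{Tutte}. The {\em torso} at $t$ is obtained from $G[V_t]$ by making the two vertices of $V_t\cap V_{t'}$ adjacent for every neighbor $t'$ of $t$.
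\end{enumerate}
A 2-connected graph $G$ has circumference at least $\min\{|G|,2\delta(G)\}$ \cite{Dir52}. So (K3) and (K4) imply the following.
\begin{equation}\label{eq:pan}
\parbox{0.85\textwidth}{A 2-connected non-bipartite graph $G$ with $|G|\ge10$ and $\delta(G)>2|G|/5$ has cycles of all lengths from $3$ to $\min\{|G|,2\delta(G)\}$.}
\end{equation}

Let $d=k+1$, and suppose from now on that $G$ is a counterexample to Theorem \ref{thm:main}. By Lemma \ref{lem:use}, $G$ has no $(d-1)$-flexible subgraph. In particular $G$ is not bipartite, by Theorem \ref{thm:LM}. Clearly
\begin{equation}\label{eq:poor}
G\text{ does not have }2d-2\text{ cycles of consecutive lengths.}
\end{equation}
Hence $|G|\ge2.5d$ by \eqref{eq:pan}.

\begin{lemma}\label{lem:not3}
$G$ is not 3-connected.
\end{lemma}

\begin{proof}
Suppose that it is, and take clusters $X_1,\dots,X_r$ from Lemma \ref{lem:clusters}, where $r\ge2$. By Lemma \ref{lem:through} and \eqref{eq:poor}, deleting at most $0.001d$ suitable vertices from $X_i$ leaves a triangle-free graph $Q_i$. As $\delta(Q_i)\ge0.998d$ and $|Q_i|\le2.2d$, it is bipartite by (K3). Its classes have at most $1.21d$ vertices, so two vertices in the same class have at least $0.7d$ common neighbors. Thus $Q_i$ is a hub.

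Consider only $Q_1$ and $Q_2$, and take three disjoint links between them. By Lemma \ref{lem:hubs}, they do not all have the same type. By Theorem \ref{thm:LM}, any two of them extend through $Q_1$ and $Q_2$ to at least $1.9d$ cycles with the length condition. These cycles are even if the two types agree, and odd otherwise. Both cases occur, so $G$ is not a counterexample.
\end{proof}

A {\em side} is a non-empty vertex set $S$ with $|N(S)|=2$ and $N[S]\ne V(G)$. It is {\em small} if $|S|\le1.2d$. If $N(S)=\{x,y\}$, we put $G_S=G[N[S]]-xy$, and call an $x$--$y$ path of $G_S$ a path {\em across} $S$. Note that $G_S+xy$ is 2-connected. The first part of the next lemma follows the treatment of small cuts in \cite{LM,BGLP}.

\begin{lemma}\label{lem:side}
Let $S$ be a side.
\begin{enumerate}
\item[(1)] There are $d-1$ paths of consecutive lengths across $S$.
\item[(2)] Any family of paths across $S$ with the length condition has fewer than $0.55d$ members. Hence $G[S]$ has no $0.55d$-flexible subgraph.
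\item[(3)] If $S$ is not small, then $|S|>1.5d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(S)=\{x,y\}$, and let $S'=V(G)-N[S]$, which is also a side.

If (1) fails, then (K1) gives $d-1$ paths across $S$ with the length condition. All paths across $S'$ must then have the same parity, since otherwise $G$ is not a counterexample. This forces $G_{S'}$ to be bipartite, because an odd cycle could be joined to $x$ and $y$ by disjoint paths. So (K1) gives $d-1$ paths across $S'$ with the length condition, and by symmetry $G_S$ is bipartite too. By (K2), $G_S$ has $d-1$ cycles of consecutive even lengths. As $G$ is not bipartite, the paths across $S$ differ in parity from some $x$--$y$ path of $G-S$, possibly the edge $xy$. This gives $d-1$ cycles of consecutive odd lengths, a contradiction.

Statement (2) follows from (1) applied to $S'$, together with \eqref{eq:poor} and Lemma \ref{lem:use}.

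If $1.2d<|S|\le1.5d$, then $\delta(G[S])\ge d-2$, and any two vertices of $G[S]$ have at least $0.4d$ common neighbors. So $G[S]$ is robust, and Lemma \ref{lem:dense}(1) contradicts (2). This proves (3).
\end{proof}

\begin{lemma}\label{lem:close}
Let $S_1,S_2$ be disjoint small sides. Then every cycle that contains a path across $S_1$ and a path across $S_2$ has more than ten vertices outside $S_1\cup S_2$.
\end{lemma}

\begin{proof}
Otherwise, varying the two paths by Lemma \ref{lem:side}(1) gives $2d-3$ consecutive cycle lengths between $4$ and $2.4d+10$. The least is at most $0.4d+14$ and the greatest is at least $2d$. Also $\delta(G[S_1])\ge d-2$ and $d-1\le|S_1|\le1.2d$, so $G[S_1]$ has cycles of all lengths from $3$ to $d-1$ by \eqref{eq:pan}. Thus $G$ has all cycle lengths from $3$ to $2d$, contrary to \eqref{eq:poor}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
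Take a tree-decomposition of $G$ as in (K6). By Lemma \ref{lem:not3}, $T$ has an edge. For adjacent nodes $t,t'$, the {\em branch at $t$ towards $t'$} is the set of vertices outside $V_t$ that lie in bags of the component of $T-t$ containing $t'$. It is a side with neighborhood $V_t\cap V_{t'}$, and different branches at $t$ are disjoint.

Since $|G|\ge2.5d$, some branch is not small. Let $S$ be an inclusion-minimal such branch, say at $t_0$ towards $t$. Then $|S|>1.5d$ by Lemma \ref{lem:side}(3). The set $S$ is the union of $V_t-V_{t_0}\neq\emptyset$ and the branches at $t$ other than the one towards $t_0$. All these branches are small, by minimality.

Let $\Gamma$ be the torso at $t$. Call an edge of $\Gamma$ {\em marked} if its ends form the neighborhood of a branch at $t$, and let $e_0$ be the marked edge on $V_t\cap V_{t_0}$. Every cycle of $\Gamma$ becomes a cycle of $G$ when each marked edge is replaced by a path across a corresponding branch. So Lemma \ref{lem:side}(1) and \eqref{eq:poor} imply that
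\begin{equation}\label{eq:three}
\text{no cycle of }\Gamma\text{ contains three marked edges.}
\end{equation}
Let $K$ be the set of ends of marked edges, and let $Y=V_t-K\subseteq S$. In $G$, all neighbors of the vertices of $Y$ lie in $V_t$.

\claim{1}{$Y\ne\emptyset$ and $\delta(G[Y])\ge d-10$.}
Suppose first that $|K|\le10$. We need only show that $Y\ne\emptyset$. If $Y=\emptyset$, then $|\Gamma|\le10$, so $S$ contains two small branches at $t$. Their marked edges coincide or lie on a common cycle of $\Gamma$. Either case contradicts Lemma \ref{lem:close}.

Now let $|K|>10$, so there are at least six marked edges. By \eqref{eq:three}, $\Gamma$ is not a cycle, and so it is 3-connected. If the marked edges were independent, then any three would form an edge cut, by (K5) and \eqref{eq:three}. The symmetric difference of two such cuts with two common edges would be an edge cut of size two, which is impossible.

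So there are two marked edges $su,sw$ with a common end. As $\Gamma-s$ is 2-connected, each of its edges lies on a $u$--$w$ path in $\Gamma-s$. By \eqref{eq:three}, all marked edges therefore contain $s$. Write them as $e_0=su_0,su_1,\dots,su_m$. By Lemma \ref{lem:close}, no two of $u_1,\dots,u_m$ are adjacent or have a common neighbor in $\Gamma-s$. Hence every vertex of $Y$ has at most three neighbors in $K$. Finally, $u_1$ has a neighbor in $\Gamma$ other than $s$ and $u_0$, and this neighbor lies in $Y$.
\done

By Claim 1, $\Gamma$ is not a cycle, so it is 3-connected. By Claim 1 and Lemma \ref{lem:side}(2), Lemma \ref{lem:clusters} applies to $G[Y]$ with $d'=d-10$.

Suppose that there is a marked edge $e_1\ne e_0$. Apply Lemma \ref{lem:through} to $\Gamma$, with $M=\{e_0,e_1\}$ and one cluster of $G[Y]$. Replace $e_0$ and $e_1$ by the paths from Lemma \ref{lem:side}(1). We obtain consecutive cycle lengths in $G$ with span at least $0.89d+2(d-2)$, contrary to \eqref{eq:poor}.

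Thus $e_0$ is the only marked edge. Then $Y$ is a side, with the same neighborhood as every branch at $t$. If $Y$ were small, then $S$ would also contain a small branch at $t$, contrary to Lemma \ref{lem:close}. So $|Y|>1.5d$, and $G[Y]$ contains two disjoint clusters or one cluster of order at least $1.49d$. Lemma \ref{lem:through} with $M=\{e_0\}$ now gives paths across $Y$ with the length condition and span at least $1.39d$. This contradicts Lemma \ref{lem:side}(2) and completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:mod}]
Apply Theorem \ref{thm:main} with $k/2$ in place of $k$. Any $k/2$ consecutive integers of one parity cover all residues of that parity modulo $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:edges}]
The graphs described in the theorem attain the bound and have only $k-1$ even cycle lengths. For the converse, let $G$ be an $n$-vertex graph without $k$ cycles of consecutive even lengths, and use induction on $n$. If $n\le2k+1$, then $e(G)\le\binom n2\le(2k+1)(n-1)/2$, with equality throughout only for $K_1$ and $K_{2k+1}$.

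Let $n\ge2k+2$. If some vertex has degree at most $k$, delete it; induction gives the bound with strict inequality. Otherwise $G$ is not 2-connected, by Theorem \ref{thm:main}. So it is the union of two smaller graphs with at most one common vertex, and the bound follows by induction. Equality requires that the two graphs share a vertex and that both are extremal.
\end{proof}

\section{Concluding remarks}\label{sec:rem}
\noindent
Our proofs need $k$ to be large, so Verstra\"ete's conjecture remains open for $3\le k<k_0$. Some lower bound on $k$ is necessary in Theorem \ref{thm:main}: the only odd cycle lengths of the Petersen graph are $5$ and $9$, so the statement on odd cycles fails for $k=2$. We know of no obstruction for larger $k$.

\begin{conjecture}
Theorem \ref{thm:main} holds for every $k\ge3$.
\end{conjecture}

The even and odd progressions in Theorem \ref{thm:main} may lie far apart. This is unavoidable, since Bondy and Vince \cite{BV} constructed 2-connected non-bipartite graphs of large minimum degree in which no two cycle lengths differ by one. For 3-connected graphs we expect that the two progressions can be interlaced, which would double the corresponding bound of \cite{GHLM}.

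\begin{conjecture}
For all large $k$, every 3-connected non-bipartite graph with minimum degree at least $k+1$ and at least $2k+2$ vertices has $2k$ cycles of consecutive lengths.
\end{conjecture}

\end{document}
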